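# LARGE DEVIATIONS FOR NETWORKS UNDER THE MIN POLICY: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

Delcoigne and de La Fortelle established a sample path large deviation principle, with an explicit rate function, for a star network whose bandwidth is shared by the min policy. We give a short proof of their theorem, valid for any topology and any load. The upper bound follows by compactness from the one for Poisson processes. For the lower bound, a single feedback change of measure makes the network follow an arbitrary path of finite cost. It works because the route that most exceeds its target, in a suitable scale, always receives enough bandwidth. No localization, piecewise linear approximation or stability theorem is needed. The local bounds come out as a corollary.

*AMS subject classifications.* Primary 60F10; secondary 60K30.

*Key words and phrases.* Large deviations, bandwidth sharing, min policy, star network, discontinuous statistics, change of measure, entropy.

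## 1. Introduction.

*The model.* A network is given by a finite set $\mathcal S$ of links, with capacities $C_i>0$, and a finite set $\mathcal R$ of routes, each of which is a nonempty set of links. In a *star network* every route has two links. Connections open on route $r$ at Poisson rate $\lambda_r>0$, and each carries a document of exponential size with parameter $\mu_r>0$. For $x\in\mathbb R_+^{\mathcal R}$, the congestion of route $r$ and the bandwidth that the *min policy* gives it are

$$m_r(x)\stackrel{\rm def}{=}\max_{i\in r}\frac1{C_i}\sum_{r'\ni i}x_{r'},\qquad \nu_r(x)\stackrel{\rm def}{=}\frac{x_r}{m_r(x)},$$

with $0/0=0$. The vector $Q(t,y)$ of numbers of connections is the Markov process on $\mathbb Z_+^{\mathcal R}$, started at $y$, whose coordinate $r$ goes up by one at rate $\lambda_r$ and down by one at rate $\mu_r\nu_r(Q)$. We study its large deviations when space and time are scaled by $n$.

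*Previous work.* Fayolle, de La Fortelle, Lasgouttes, Massoulié and Roberts (2001) showed by a Lyapunov argument that $Q$ is ergodic when the loads $\rho_r=\lambda_r/\mu_r$ satisfy

$$\sum_{r\ni i}\rho_r<C_i\qquad\forall i\in\mathcal S.\tag{1.1}$$

The large deviation principle (LDP) for star networks, with its rate function, is due to Delcoigne and de La Fortelle (2004). They obtain bounds for an empirical generator localized on each face and contract them to local bounds. These are extended in turn to linear, piecewise linear and absolutely continuous paths, and exponential tightness completes the argument. Several of these steps are referred to other papers, notably Delcoigne and de La Fortelle (2001) and Dupuis and Ellis (1995). A second empirical generator handles networks that are not ergodic. We know of no other proof.

The model is hard because its service rates are discontinuous and can also be arbitrarily small. For discontinuous rates, Dupuis, Ellis and Weiss (1991) give a general upper bound, which is not always sharp. The passage from local bounds to the LDP in Dupuis and Ellis (1995), completed by Ignatiouk-Robert (2005), relies on homogeneity and communication conditions that fail here. Vanishing rates are treated by Shwartz and Weiss (2005) and by Agazzi, Andreis, Patterson and Renger (2022), under continuity assumptions. Kraaij and Mahé (2020) allow a jump at the boundary, provided the interior rates extend continuously to it. Section 2 shows that $\nu$ has no such extension.

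Our two general methods are classical. Upper bounds derived from the input processes and the limiting network equations appear, for example, in Stolyar and Ramanan (2001) and Puhalskii (2007). Lower bounds derived from the entropy of a controlled process are developed in Dupuis and Ellis (1997), and applied to a discontinuous policy in Dupuis, Leder and Wang (2008). Our contribution is the control (4.5) and the proof that it tracks every path of finite cost. That proof rests on inequality (4.6), which extends to a moving target the mechanism behind the stability of the min policy.

*Structure of the paper.* Section 2 shows the difficulty and its remedy on three routes. Section 3 states the two textbook facts that we use and compares the rate function with that of the Poisson inputs. Section 4 proves the upper and lower bounds, and Section 5 deduces the theorems.

*Notation.* Inequalities between vectors are coordinatewise. We write $|x|=\max_r|x_r|$ and $\|\varphi\|=\sup_t|\varphi(t)|$, and distances between paths refer to this norm. The spaces of càdlàg and of continuous paths are $D([0,T],\mathbb R_+^{\mathcal R})$ and $\mathcal C([0,T],\mathbb R_+^{\mathcal R})$. The set of feasible allocations and its interior are

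$$V\stackrel{\rm def}{=}\{v\in\mathbb R_+^{\mathcal R}:m_r(v)\le1\ \forall r\},\qquad V^\circ\stackrel{\rm def}{=}\{v:v_r>0,\ m_r(v)<1\ \forall r\}.$$

The set $V$ is convex and compact, and $|v|\le\bar C\stackrel{\rm def}{=}\max_iC_i$ on $V$. Each $m_r$ is Lipschitz, nondecreasing, subadditive and positively homogeneous. Link $i$ gives each route through it at most its proportional share of $C_i$, so

$$\nu(x)\in V,\qquad m_r(x)\nu_r(x)=x_r,\qquad\nu(cx)=\nu(x)\quad\forall c>0.\tag{1.2}$$

DEFINITION 1.1 (Faces). A state $x$ splits the routes into

$$\Lambda(x)=\{r:x_r>0\},\quad\Lambda_1(x)=\{r:x_r=0<m_r(x)\},\quad\Lambda_2(x)=\{r:m_r(x)=0\}.$$

A *face* is the set of all states with a given $\Lambda(x)=\Lambda$. The sets $\Lambda_1$ and $\Lambda_2$ are constant on it. The space of vectors vanishing outside $\Lambda$ is denoted by $\mathbb R^\Lambda$.

*Results.* For $\lambda,\mu>0$ and $D\in\mathbb R$, let

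$$l(D\|\lambda,\mu)\stackrel{\rm def}{=}D\log\frac{D+\sqrt{D^2+4\lambda\mu}}{2\lambda}+\lambda+\mu-\sqrt{D^2+4\lambda\mu}.$$

In particular $l(0\|\lambda,\mu)=(\sqrt\lambda-\sqrt\mu)^2$, a formula that we also use for $\mu=0$. For $D\in\mathbb R^{\Lambda(x)}$, the local rate function is

$$L(x,D)\stackrel{\rm def}{=}\sum_{r\notin\Lambda_2(x)}l(D_r\|\lambda_r,\mu_r\nu_r(x))+\min_{v\in V}\sum_{r\in\Lambda_2(x)}l(0\|\lambda_r,\mu_rv_r).\tag{1.3}$$

If $Q$ is ergodic, the last term is zero. Indeed, arrivals and departures balance in the stationary regime, so that $\rho=\mathbb E[\nu(Q)]\in V$. Neither theorem below assumes ergodicity.

THEOREM 1.2 (Local bounds). *For $x\in\mathbb R_+^{\mathcal R}$ and $D\in\mathbb R^{\Lambda(x)}$, put*

$$p_n(y,\tau,\delta)=\mathbb P\Big[\sup_{t\le n\tau}|Q(t,y)-nx-Dt|<\delta n\Big].$$

*Then*

$$\begin{aligned}-L(x,D)&=\lim_{\tau\to0}\lim_{\delta\to0}\lim_{\epsilon\to0}\liminf_{n\to\infty}\inf_{|y-nx|<\epsilon n}\frac1{n\tau}\log p_n(y,\tau,\delta)\\&=\lim_{\tau\to0}\lim_{\delta\to0}\lim_{\epsilon\to0}\limsup_{n\to\infty}\sup_{|y-nx|<\epsilon n}\frac1{n\tau}\log p_n(y,\tau,\delta).\end{aligned}$$

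*For a given face and a given $D$, the convergence in $\tau$ is uniform on compact subsets of the face. When $D=0$, both equalities hold for each $\tau>0$, without the limit in $\tau$.*

The cost of a path $\varphi\in D([0,T],\mathbb R_+^{\mathcal R})$ is

$$I_T(\varphi)\stackrel{\rm def}{=}\int_0^TL(\varphi(t),\dot\varphi(t))\,dt$$

when $\varphi$ is absolutely continuous, and $+\infty$ otherwise.

REMARK. If a nonnegative function is differentiable at an interior zero, its derivative there is $0$. Hence $\dot\varphi(t)\in\mathbb R^{\Lambda(\varphi(t))}$ almost everywhere. We always take a Borel version of $\dot\varphi$ for which this holds everywhere.

THEOREM 1.3 (Sample path LDP). *Let $T>0$, let $y_n\in\mathbb Z_+^{\mathcal R}$ satisfy $y_n/n\to x$, and put $Q^n(t)=n^{-1}Q(nt,y_n)$ for $t\le T$.*

(i) *For compact $\Gamma\subset\mathbb R_+^{\mathcal R}$ and $K\ge0$, the set $\Phi_\Gamma(K)=\{\varphi:\varphi(0)\in\Gamma,\ I_T(\varphi)\le K\}$ is compact in $\mathcal C([0,T],\mathbb R_+^{\mathcal R})$.*

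(ii) *If $F\subset D([0,T],\mathbb R_+^{\mathcal R})$ is measurable and closed, then*

$$\limsup_{n\to\infty}\frac1n\log\mathbb P[Q^n\in F]\le-\inf\{I_T(\varphi):\varphi\in F,\ \varphi(0)=x\}.$$

(iii) *If $O\subset D([0,T],\mathbb R_+^{\mathcal R})$ is measurable and open, then*

$$\liminf_{n\to\infty}\frac1n\log\mathbb P[Q^n\in O]\ge-\inf\{I_T(\varphi):\varphi\in O,\ \varphi(0)=x\}.$$

*Here closed and open refer to the uniform norm, so all Skorokhod closed and open sets are covered.*

For star networks, these statements contain Theorems 1.2 and 1.3 of Delcoigne and de La Fortelle (2004), as well as Proposition 6.1 and formula (6.6) of that paper.

## 2. Example.

Take four links of capacity $1$ and the routes $12$, $23$ and $34$. At $x=(1,0,0)$ these routes lie in $\Lambda$, $\Lambda_1$ and $\Lambda_2$, respectively, and

$$L(x,(D,0,0))=l(D\|\lambda_{12},\mu_{12})+\lambda_{23}+\big((\sqrt{\lambda_{34}}-\sqrt{\mu_{34}})^+\big)^2.$$

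At a nearby state $(1,p,q)$,

$$\nu_{23}=\frac p{1+p},\qquad\nu_{34}=\frac q{p+q}.$$

Thus $\nu_{23}$ tends to $0$ at $x$, while $\nu_{34}$ takes every value of $[0,1]$ in every neighborhood of $x$.

For the upper bound we keep only the relation $(p+q)\nu_{34}=q$. It is continuous in the state and linear in the allocation, so it passes to the limit.

For the lower bound, suppose that we want route $34$ to use the bandwidth $z_{34}$ on average, where $z\in V^\circ$. This route may be starved at times. But if $q>0$ and $q/z_{34}\ge p/z_{23}$, then

$$\nu_{34}\ge\frac{z_{34}}{z_{23}+z_{34}}>z_{34}.$$

So the route is well served whenever its excess, in units of $z$, is the largest. Section 4 applies this observation along a whole path.

## 3. Entropy, driven paths and the rate function.

### 3.1. *Entropy.*

For $a,\lambda\ge0$, let $I_p(a\|\lambda)=a\log(a/\lambda)-a+\lambda$, with $I_p(0\|\lambda)=\lambda$, and $I_p(a\|0)=\infty$ for $a>0$. This function is nonnegative and positively homogeneous in $(a,\lambda)$. If $\lambda>0$, and either $\mu>0$ or $D=0$, then

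$$l(D\|\lambda,\mu)=\min\{I_p(a\|\lambda)+I_p(b\|\mu):a,b\ge0,\ a-b=D\},\tag{3.1}$$

and the minimum is attained at

$$a=\tfrac12\big(\sqrt{D^2+4\lambda\mu}+D\big),\qquad b=\tfrac12\big(\sqrt{D^2+4\lambda\mu}-D\big).\tag{3.2}$$

For $\mu>0$ the problem is convex, with first order condition $ab=\lambda\mu$. For $\mu=D=0$ the only pair of finite cost is $a=b=0$.

We use two standard facts, neither of which concerns the network.

FACT A (Mogulskii's theorem for Poisson processes). Let $T'=T\max(1,\bar C)$. Let $nA_r^n$ and $nB_r^n$, $r\in\mathcal R$, be independent Poisson processes on $[0,T']$ with rates $n\lambda_r$ and $n\mu_r$. Put

$$J(A,B)=\sum_r\int_0^{T'}\big[I_p(\dot A_r\|\lambda_r)+I_p(\dot B_r\|\mu_r)\big]\,dt$$

if $A$ and $B$ are absolutely continuous, nondecreasing and null at $0$, and $J=\infty$ otherwise. Then the sets $\{J\le K\}$ are compact for the uniform norm and, for all $K\ge0$ and $\eta>0$,

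$$\limsup_{n\to\infty}\frac1n\log\mathbb P\big[\operatorname{dist}((A^n,B^n),\{J\le K\})\ge\eta\big]\le-K.\tag{3.3}$$

This is Theorem 5.1.2 of Dembo and Zeitouni (1998) for Poisson increments. Sampling at the times $k/n$ makes an exponentially negligible error, since these increments have all exponential moments.

FACT B (Entropy of a change of rates). Let $\mathbb P$ and $\widetilde{\mathbb P}$ be laws of a jump process $X$ on $[0,T]$, with the same initial state and finitely many types of jump $e$. Suppose that the rates $q_e(y)$ under $\mathbb P$ are bounded. Suppose that the rates $\tilde q_e(t,y)$ under $\widetilde{\mathbb P}$ are measurable, bounded by an integrable function of $t$, and zero wherever $q_e(y)=0$. Then $\widetilde{\mathbb P}\ll\mathbb P$ and

$$H(\widetilde{\mathbb P}\|\mathbb P)\stackrel{\rm def}{=}\widetilde{\mathbb E}\log\frac{d\widetilde{\mathbb P}}{d\mathbb P}=\widetilde{\mathbb E}\int_0^T\sum_eI_p\big(\tilde q_e(t,X_t)\|q_e(X_t)\big)\,dt.\tag{3.4}$$

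Indeed, the log-likelihood ratio is the sum of $\log(\tilde q_e/q_e)$ over the jumps, minus $\int_0^T\sum_e(\tilde q_e-q_e)\,dt$ [Brémaud (1981), Chapter VI]. Replacing the sum by its compensator gives (3.4).

Jensen's inequality on an event $E$ and on its complement gives $H(\widetilde{\mathbb P}\|\mathbb P)\ge-\widetilde{\mathbb P}[E]\log\mathbb P[E]-\log2$. Hence, if $\widetilde{\mathbb P}[E]>0$,

$$\log\mathbb P[E]\ge-\frac{H(\widetilde{\mathbb P}\|\mathbb P)+\log2}{\widetilde{\mathbb P}[E]}.\tag{3.5}$$

### 3.2. *Driven paths.*

DEFINITION 3.1. Let $x\in\mathbb R_+^{\mathcal R}$ and $A,B\in D([0,T'],\mathbb R_+^{\mathcal R})$. A path $\varphi\in D([0,T],\mathbb R_+^{\mathcal R})$ is *driven by* $(x,A,B)$ if there is a measurable $v:[0,T]\to V$ such that, with $U(t)=\int_0^tv(s)\,ds$, for every $r$,

$$\varphi_r=x_r+A_r-B_r\circ U_r\ \text{ on }[0,T],\qquad m_r(\varphi)\,v_r=\varphi_r\ \text{ a.e.}\tag{3.6}$$

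Construct $Q^n$ in the usual way, by running the Poisson clock $B_r^n$ at speed $\nu_r(Q^n)$ [Ethier and Kurtz (1986), Section 6.4]. By (1.2), $Q^n$ is then driven by $(y_n/n,A^n,B^n)$, with $v=\nu(Q^n)$.

LEMMA 3.2. *Let $\varphi^k$ be driven by $(x^k,A^k,B^k)$. Suppose that these triples converge uniformly to $(x,A,B)$, with $A$ and $B$ continuous. Then a subsequence of $(\varphi^k)$ converges uniformly to a path driven by $(x,A,B)$.*

PROOF. The $V$-valued functions form a bounded closed convex subset of $L^2$. Along a subsequence, $v^k$ therefore converges weakly to a $V$-valued function $v$. The $U^k$ are $\bar C$-Lipschitz and converge pointwise to $U$, hence uniformly. Since $B$ is continuous, $\varphi_r^k$ converges uniformly to $\varphi_r=x_r+A_r-B_r\circ U_r$. Then $m_r(\varphi^k)\to m_r(\varphi)$ uniformly, so $m_r(\varphi^k)v_r^k\to m_r(\varphi)v_r$ weakly. This gives the second relation in (3.6). □

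### 3.3. *The rate function of a driven path.*

LEMMA 3.3. *If $\varphi$ is driven by $(x,A,B)$ and $J(A,B)<\infty$, then $\varphi(0)=x$ and $I_T(\varphi)\le J(A,B)$.*

PROOF. The first claim holds because $A(0)=B(0)=0$. Since $U_r$ is Lipschitz and nondecreasing, every Borel $g\ge0$ satisfies

$$\int_0^{U_r(t)}g(u)\,du=\int_0^tg(U_r(s))\,v_r(s)\,ds.$$

Take for $g$ a finite Borel version of $\dot B_r$. This shows that $\varphi$ is absolutely continuous, with $\dot\varphi_r=\dot A_r-b_r$, where $b_r=v_r\dot B_r(U_r)$. Next take $g=I_p(\dot B_r\|\mu_r)$. By homogeneity,

$$\int_0^TI_p(b_r\|\mu_rv_r)\,dt=\int_0^{U_r(T)}I_p(\dot B_r\|\mu_r)\,du.$$

At almost every time, (3.6) gives $v_r=\nu_r(\varphi)$ for all $r\notin\Lambda_2(\varphi)$, and $v$ is admissible in the minimum in (1.3). So, by (3.1),

$$L(\varphi,\dot\varphi)\le\sum_rl(\dot\varphi_r\|\lambda_r,\mu_rv_r)\le\sum_r\big[I_p(\dot A_r\|\lambda_r)+I_p(b_r\|\mu_rv_r)\big].$$

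Integration over $[0,T]$ ends the proof. □

For compact $\Gamma$, let $\Psi_\Gamma(K)$ be the set of paths driven by some triple in $\Gamma\times\{J\le K\}$. We write $\Psi_x(K)$ when $\Gamma=\{x\}$. By Fact A and the two lemmas,

$$\Psi_\Gamma(K)\text{ is compact},\qquad\Psi_\Gamma(K)\subset\Phi_\Gamma(K).\tag{3.7}$$

## 4. Large deviations bounds for the rescaled process.

Let $Q^n$ and $x$ be as in Theorem 1.3. Both main theorems will follow from the next one.

THEOREM 4.1. *For all $\delta>0$, all $K\ge0$ and every path $\varphi$ with $\varphi(0)=x$,*

$$\limsup_{n\to\infty}\frac1n\log\mathbb P\big[\operatorname{dist}(Q^n,\Psi_x(K))\ge\delta\big]\le-K,\tag{4.1}$$

$$\liminf_{n\to\infty}\frac1n\log\mathbb P\big[\|Q^n-\varphi\|<\delta\big]\ge-I_T(\varphi).\tag{4.2}$$

### 4.1. *Proof of the upper bound.*

There is $\eta>0$ with the following property: every path driven by a triple at distance less than $\eta$ from $\{x\}\times\{J\le K\}$ is at distance less than $\delta$ from $\Psi_x(K)$. Otherwise, take counterexamples with $\eta\to0$. Since $\{J\le K\}$ is compact, a subsequence of their triples converges to a point of $\{x\}\times\{J\le K\}$, and Lemma 3.2 gives a contradiction.

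For large $n$, the event in (4.1) is thus contained in the event in (3.3). □

### 4.2. *A feedback change of measure.*

Fix $\varphi$ with $\varphi(0)=x$ and $I_T(\varphi)<\infty$, and write $\Lambda(t)$, $\Lambda_1(t)$, $\Lambda_2(t)$ for the sets attached to $\varphi(t)$. Fix also a Lipschitz function $z:[0,T]\to V^\circ$, which will be chosen in Section 4.3. By compactness, there are constants $\gamma,\theta\in(0,1)$ and $\kappa\ge0$ such that, for all $r$,

$$z_r\ge\gamma\bar C,\qquad m_r(z)\le\theta,\qquad|\dot z_r|\le\kappa z_r,$$

the last wherever the derivative exists. The bandwidth intended for route $r$ is

$$w_r(t)\stackrel{\rm def}{=}\begin{cases}\nu_r(\varphi(t)),&r\notin\Lambda_2(t),\\ z_r(t),&r\in\Lambda_2(t).\end{cases}\tag{4.3}$$

In both cases $w_r\le\bar C$ and $m_r(\varphi)w_r=\varphi_r$.

Let $a_r(t),b_r(t)$ be the optimal pair (3.2) for $l(\dot\varphi_r\|\lambda_r,\mu_rw_r)$. These functions are integrable, and $a_r-b_r=\dot\varphi_r$. We have $w_r,b_r>0$ for $r\in\Lambda(t)$, while $w_r=b_r=0$ for $r\in\Lambda_1(t)$ and $b_r=\sqrt{\lambda_r\mu_rz_r}$ for $r\in\Lambda_2(t)$. Put

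$$I^z\stackrel{\rm def}{=}\int_0^T\sum_rl(\dot\varphi_r\|\lambda_r,\mu_rw_r)\,dt=\int_0^T\sum_r\big[I_p(a_r\|\lambda_r)+I_p(b_r\|\mu_rw_r)\big]\,dt.\tag{4.4}$$

This is finite, because it differs from $I_T(\varphi)$ only through the bounded terms indexed by $\Lambda_2(t)$.

Let $\mathbb P_n$ be the law of $Q^n$. Under the new law $\widetilde{\mathbb P}_n$, the process still starts at $y_n/n$. Its coordinate $r$ jumps by $1/n$ at rate $na_r(t)$, and by $-1/n$ at rate $n\tilde\mu_r(t,Q^n)$, where

$$\tilde\mu_r(t,y)\stackrel{\rm def}{=}\begin{cases}b_r(t)\,\mathbb 1_{\{\nu_r(y)\ge\gamma w_r(t)\}},&r\notin\Lambda_2(t),\\ b_r(t)\,\nu_r(y)/z_r(t),&r\in\Lambda_2(t).\end{cases}\tag{4.5}$$

Note that $\tilde\mu_r\le b_r/\gamma$, and that $\tilde\mu_r(t,y)=0$ when $\nu_r(y)=0$. So the process stays in the orthant and Fact B applies.

The indicator suspends departures from a starved route, where they would cost too much entropy. The next lemma shows that this does not happen to a route whose excess over $\varphi$ is nearly the largest.

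LEMMA 4.2. *Let $t\in[0,T]$, $y\in\mathbb R_+^{\mathcal R}$ and $r\in\mathcal R$.*

(i) *If $y_r<\varphi_r(t)$, then $\tilde\mu_r(t,y)\le b_r(t)$.*

(ii) *If $y\le\varphi(t)+cz(t)$ and $y_r\ge\varphi_r(t)+\theta cz_r(t)$ for some $c>0$, then $\tilde\mu_r(t,y)\ge b_r(t)$.*

PROOF. In (i), $\varphi_r(t)>0$, so the first line of (4.5) applies. In (ii), $m_r(y)\le m_r(\varphi)+c\,m_r(z)\le m_r(\varphi)+\theta c$. Therefore

$$\nu_r(y)=\frac{y_r}{m_r(y)}\ \ge\ \frac{m_r(\varphi)\,w_r+\theta c\,z_r}{m_r(\varphi)+\theta c}\ \ge\ \min(w_r,z_r).\tag{4.6}$$

The right-hand side is always at least $\gamma w_r$, and it equals $z_r$ when $r\in\Lambda_2(t)$. □

LEMMA 4.3 (Tracking). *Let $f_r^n(t)=\int_0^t[b_r(s)-\tilde\mu_r(s,Q^n(s))]\,ds$. Then*

$$\widetilde{\mathbb E}_n\|f^n\|\to0\qquad\text{and}\qquad\widetilde{\mathbb E}_n\|Q^n-\varphi\|\to0.$$

PROOF. Since $\dot\varphi=a-b$, we can write

$$Q^n-\varphi=f^n+\xi^n,$$

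where $\xi^n$ is a $\widetilde{\mathbb P}_n$-martingale started at $y_n/n-x$. The variance of $\xi_r^n(T)$ is at most $n^{-1}\int_0^T(a_r+b_r/\gamma)\,dt$. By Doob's inequality, the variable

$$\varepsilon_n=\max_r\sup_{t\le T}\frac{|\xi_r^n(t)|}{z_r(t)}$$

satisfies $\widetilde{\mathbb E}_n\varepsilon_n\to0$. As $\|\xi^n\|\le\bar C\varepsilon_n$, it suffices to bound $\|f^n\|$ pathwise by a constant times $\varepsilon_n$. Fix a realization, and write $f$ and $\varepsilon$ for $f^n$ and $\varepsilon_n$.

Whenever $f_r<-\bar C\varepsilon$, we have $Q_r^n<\varphi_r$. By Lemma 4.2(i), $\dot f_r\ge0$ at almost all such times. Since $f_r(0)=0$, it follows that $f_r\ge-\bar C\varepsilon$ on $[0,T]$.

For the other direction, put

$$M(t)=\max_r\frac{f_r(t)}{z_r(t)},\qquad M_0=\frac{1+\theta}{1-\theta}\,\varepsilon.$$

The function $M$ is absolutely continuous and $M(0)=0$. At almost every $t\in(0,T)$, the functions $M$, $z$ and $f$ are differentiable and $\dot f=b-\tilde\mu(t,Q^n)$. Take such a time with $M(t)>M_0$, and a route $r$ attaining the maximum. With $c=M(t)+\varepsilon>0$, we have at time $t$

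$$Q^n-\varphi\le cz,\qquad Q_r^n-\varphi_r\ge(M-\varepsilon)z_r\ge\theta cz_r.$$

Lemma 4.2(ii) gives $\dot f_r(t)\le0$. The function $M-f_r/z_r$ has a minimum at $t$, so

$$\dot M=\frac{\dot f_r}{z_r}-M\,\frac{\dot z_r}{z_r}\le\kappa M.$$

Gronwall's lemma, applied to $\max(M,M_0)$, yields $M\le M_0e^{\kappa T}$. Hence $f_r\le\bar CM_0e^{\kappa T}$ for all $r$. □

LEMMA 4.4 (Cost). *As $n\to\infty$, $n^{-1}H(\widetilde{\mathbb P}_n\|\mathbb P_n)\to I^z$.*

PROOF. By (3.4), (4.4) and homogeneity,

$$\frac1nH(\widetilde{\mathbb P}_n\|\mathbb P_n)-I^z=\sum_r\int_0^T\widetilde{\mathbb E}_n\big[\Delta_r(t,Q^n(t))\big]\,dt,$$

where

$$\Delta_r(t,y)=I_p\big(\tilde\mu_r(t,y)\|\mu_r\nu_r(y)\big)-I_p\big(b_r(t)\|\mu_rw_r(t)\big).$$

Fix $r$ and split the integral in two.

*Times at which $r\notin\Lambda_2(t)$.* If $\tilde\mu_r(t,y)=0$, the first term of $\Delta_r$ is $\mu_r\nu_r(y)$. Otherwise $\nu_r(y)\ge\gamma w_r>0$ and

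$$\Delta_r(t,y)=b_r\log\frac{w_r}{\nu_r(y)}+\mu_r(\nu_r(y)-w_r).\tag{4.7}$$

In both cases,

$$-I_p(b_r\|\mu_rw_r)\le\Delta_r(t,y)\le b_r\log(1/\gamma)+\mu_r\bar C.$$

These bounds are integrable in $t$ and do not depend on $y$.

Now let $y\to\varphi(t)$. Since $m_r(\varphi(t))>0$, we have $\nu_r(y)\to w_r(t)$. If $r\in\Lambda(t)$, then (4.7) holds for $y$ near $\varphi(t)$, because $\gamma<1$. If $r\in\Lambda_1(t)$, then $\Delta_r=\mu_r\nu_r(y)$ and $w_r=0$. Either way $\Delta_r(t,y)\to0$. By Lemma 4.3 and dominated convergence, this part of the integral tends to $0$.

*Times at which $r\in\Lambda_2(t)$.* By homogeneity,

$$\Delta_r(t,y)=\Big(\frac{\nu_r(y)}{z_r}-1\Big)I_p(b_r\|\mu_rz_r)=h(t)\,\big(b_r-\tilde\mu_r(t,y)\big),$$

where $h=-I_p(b_r\|\mu_rz_r)/b_r$. Set $h=0$ at all other times. The function $h$ is deterministic, and it is bounded because $b_r=\sqrt{\lambda_r\mu_rz_r}$ and $\gamma\bar C\le z_r\le\bar C$. This part of the integral equals $\widetilde{\mathbb E}_n\int_0^Th\dot f_r^n\,dt$. Since $|\dot f_r^n|\le b_r/\gamma$, every step function $g$ satisfies

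$$\Big|\widetilde{\mathbb E}_n\int_0^Th\dot f_r^n\,dt\Big|\le c_g\,\widetilde{\mathbb E}_n\|f^n\|+\frac1\gamma\int_0^T|h-g|\,b_r\,dt,$$

with $c_g$ depending only on $g$. The first term tends to $0$ by Lemma 4.3. The second can be made arbitrarily small, because step functions are dense in $L^1(b_r\,dt)$. □

### 4.3. *Proof of the lower bound.*

We may assume that $I_T(\varphi)<\infty$. By Lemma 4.3, $\widetilde{\mathbb P}_n[\|Q^n-\varphi\|<\delta]\to1$. By (3.5) and Lemma 4.4, the left-hand side of (4.2) is then at least $-I^z$. It remains to choose $z$.

For each of the finitely many possible sets $\Lambda_2$, fix a minimizer in (1.3). Let $v(t)\in V$ be the one attached to $\Lambda_2(t)$, and put $v(t)=0$ for $t>T$. This function is measurable. Pick $v^\circ\in V^\circ$ and set

$$z^k(t)=\frac1k\,v^\circ+\Big(1-\frac1k\Big)\,k\int_t^{t+1/k}v(s)\,ds.$$

Each $z^k$ is Lipschitz and, by convexity, takes its values in $V^\circ$. Lebesgue's differentiation theorem gives $z^k\to v$ almost everywhere. By bounded convergence,

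$$I^{z^k}-I_T(\varphi)=\int_0^T\sum_{r\in\Lambda_2(t)}\big[l(0\|\lambda_r,\mu_rz_r^k)-l(0\|\lambda_r,\mu_rv_r)\big]\,dt\longrightarrow0.$$

This proves (4.2). □

REMARK. Under (1.1), one can simply take $z\equiv\rho$. The routes of $\Lambda_2(t)$ then keep their original rates, so $h=0$ and $I^z=I_T(\varphi)$. The second half of Lemma 4.4 and the approximation above are needed only when (1.1) fails.

## 5. Sample path LDP and local bounds.

PROOF OF THEOREM 1.3. Assertion (iii) follows from (4.2), since $O$ contains a ball around each of its points.

For (ii), we may assume that the infimum is positive. Let $K\ge0$ be smaller than it. By (3.7), the compact set $\Psi_x(K)$ does not meet the closed set $F$, so the two sets are at positive distance. Apply (4.1), and let $K$ increase to the infimum.

For (i), by (3.7), it is enough to show that

$$\Phi_\Gamma(K)=\bigcap_{K'>K}\Psi_\Gamma(K').$$

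The inclusion $\supset$ follows from (3.7). Conversely, let $\varphi\in\Phi_\Gamma(K)$ and $K'>K$, and apply Theorem 4.1 with $x=\varphi(0)$. Suppose that $\varphi\notin\Psi_x(K')$. For small $\delta$, the event in (4.2) is then contained in the event in (4.1) at level $K'$. This gives $I_T(\varphi)\ge K'$, a contradiction. □

PROOF OF THEOREM 1.2. Take $\tau$ small enough that $\varphi(t)=x+Dt$ stays in the face of $x$ for $t\le\tau$. If $D=0$, any $\tau$ will do. Fix $\delta$ and consider

$$\lim_{\epsilon\to0}\liminf_{n\to\infty}\inf_{|y-nx|<\epsilon n}\frac1n\log p_n(y,\tau,\delta),\qquad\lim_{\epsilon\to0}\limsup_{n\to\infty}\sup_{|y-nx|<\epsilon n}\frac1n\log p_n(y,\tau,\delta).$$

The limits in $\epsilon$ exist by monotonicity. By a diagonal choice, each of these quantities is a subsequential limit of $n^{-1}\log p_n(y_n,\tau,\delta)$ for some sequence with $y_n/n\to x$. By Theorem 1.3, both lie between $-I_\tau(\varphi)$ and

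$$-\inf\{I_\tau(\psi):\psi(0)=x,\ \|\psi-\varphi\|\le\delta\}.$$

The level sets of $I_\tau$ are closed by Theorem 1.3(i), so this last expression tends to $-I_\tau(\varphi)$ as $\delta\to0$. Before the limit in $\tau$ is taken, both expressions in Theorem 1.2 therefore equal

$$-\frac1\tau\int_0^\tau L(x+Dt,D)\,dt.$$

For $D=0$ this is $-L(x,0)$. In general, (1.3) shows that $L(\cdot,D)$ is continuous on the face. When $x$ ranges over a compact subset of the face and $t$ is small, the points $x+Dt$ stay in a fixed compact subset of it, where $L(\cdot,D)$ is uniformly continuous. The expression thus converges to $-L(x,D)$ as $\tau\to0$, with the stated uniformity. □
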